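\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\Zero}{\mathbf 0}
\newcommand{\One}{\mathbf 1}
\newcommand{\Om}{\Omega_{\V}}
\newcommand{\Omnn}{\Omega^{\lnot\lnot}_{\V}}
\newcommand{\OmD}{\Omega^{\Delta}_{\V}}
\newcommand{\below}{\sqsubseteq}
\newcommand{\defeq}{\mathrel{{:}{\equiv}}}
\newcommand{\liff}{\leftrightarrow}
\newcommand{\dc}{\(\delta_{\V}\)-complete}

\title{Small Complete Posets and Resizing: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
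\maketitle

\begin{abstract}
  We give a short proof of a theorem of de Jong and Escard\'o in constructive
  univalent foundations: there is a nontrivial small \dc{} poset exactly when
  the type of \(\lnot\lnot\)-stable propositions is small, and a positive one
  exactly when the type of all propositions is small. The published proofs
  construct two retractions and then use work of Shulman on idempotents to
  transfer smallness along them. We replace these steps by one three-line
  calculation, valid for an arbitrary function from the type of propositions to
  a small type. The argument does not need the order relation to be small.
  We also remove the univalence hypothesis from the version of the theorem in
  which the witnesses of nontriviality or positivity are left unspecified.
\end{abstract}

\section{Introduction}
We revisit the question of why complete posets have to be large in univalent
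foundations without excluded middle or resizing axioms. De Jong and
Escard\'o~\cite{dJE21} answered it for \dc{} posets, a class containing the
sup-lattices, the dcpos and the bounded complete posets. Their main theorem
says that a nontrivial small example can be given precisely when the type
\(\Omnn\) of \(\lnot\lnot\)-stable propositions is small, and a positive small
example precisely when the type \(\Om\) of all propositions is small.

Our main contribution is a simpler proof of this theorem. Take any function
\(\Delta : \Om \to X\) and consider two conditions on a proposition \(P\) and a
point \(z : X\):
\[
  \Delta(P) = z \qquad\text{and}\qquad P \liff \|z = \Delta(\One)\|.
\]
The first determines \(z\) from \(P\), and the second determines \(P\) from
\(z\). Eliminating \(z\) presents the type of solutions as a subtype of
\(\Om\). Eliminating \(P\) shows that it is small if \(X\) is. For the function
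\(\Delta\) that comes with a positive poset, the subtype is all of \(\Om\). For
a nontrivial poset, it contains \(\Omnn\).

We also weaken the hypotheses in two places. Resizing already follows when the
carrier is small, whatever the size of the order relation. And if a small poset
is only nontrivial or positive in an unspecified way, then the conclusion holds
without the univalence assumed in~\cite{dJE21},
\cite[Theorem~4.30]{dJE23} and~\cite[Theorem~6.2.28]{dJ23}.

\paragraph*{Related work}
Curi~\cite{Curi10a,Curi10b} showed that the set theory CZF does not prove
nontrivial complete posets of various kinds to be sets. The equivalence with
resizing is due to de Jong and Escard\'o~\cite{dJE21}. It reappears
in~\cite{dJE23,dJ23} and is applied to frames by Tosun~\cite{Tosun26}.

The proofs that we know of have two stages. First, \(\Omnn\) and \(\Om\) are
exhibited as retracts of the poset, by separate lemmas that both use smallness
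of the order. Then smallness is shown to pass to retracts. In~\cite{dJE21} the
second stage goes through a notion of size for maps, the fact that sections
into sets are embeddings, and a description of their fibres taken from
Shulman~\cite[proof of Theorem~3.10]{Shulman16}. In the journal
version~\cite[Theorem~2.13]{dJE23} it goes through Shulman's splitting of
quasi-idempotents by a sequential limit~\cite[Theorem~5.3]{Shulman16}, on which
the recent analogue for injective types~\cite{dJE26} also depends.
Lemma~\ref{key} below takes the place of both stages.

We keep several things from~\cite{dJE21}: the definitions concerning posets,
the map \(\Delta_{x,y}\), the observations in Lemma~\ref{values}, and the two
lattices used for the converse implications. All that we need about them is
proved here. Our calculation is an instance of the folklore correspondence
between fixed points of \(g \circ f\) and of \(f \circ g\), familiar from the
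rolling rule of fixed point calculus~\cite{Backhouse02}. It is related to the
usual splitting of an idempotent on a set by its fixed points. That splitting
could be used to shorten the second stage above, but one would still have to
construct the retractions and show that the carrier is a set. The calculation
asks for neither.

\paragraph*{Organization}
\emph{Section~\ref{sec:size}}: Foundations, size and the main lemma.
\emph{Section~\ref{sec:posets}}: The theorem on small posets, its companion on
decidable equality, and unspecified witnesses.
\emph{Section~\ref{sec:conclusion}}: Conclusion.

\section{Foundations and Size}\label{sec:size}
Our setting is that of~\cite{dJE21}: intensional Martin-L\"of Type Theory with
function extensionality, propositional extensionality, and universes closed
under propositional truncation \(\|{-}\|\). Univalence is never assumed.
Notation follows~\cite{HoTTBook}, and ``there is'' refers to given data unless
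we write~\(\exists\). Throughout, \(\V\) is a fixed universe, with empty type
\(\Zero\) and unit type~\(\One\).

\subsection{Size and Resizing}
We write \(\Om\) for the type of propositions in \(\V\), and
\(\Omnn \defeq \sum_{P : \Om}(\lnot\lnot P \to P)\) for its subtype of
\(\lnot\lnot\)-stable propositions. Both belong to the successor universe of
\(\V\).

\begin{definition}[Size, resizing]
  A type \emph{has size} \(\V\) if it comes with an equivalence to a type in
  \(\V\). The principles \emph{\(\Omega\)-Resizing\(_\V\)} and
  \emph{\(\Omega_{\lnot\lnot}\)-Resizing\(_\V\)} state that \(\Om\),
  respectively \(\Omnn\), has size~\(\V\).
\end{definition}

A sum over a contractible type is equivalent to its summand at the
centre~\cite[Lemma~3.11.9]{HoTTBook}. We use two instances of this. For
\(w : X\), \(Q : \Om\) and arbitrary type families \(B\) and \(C\),
\begin{align}
  \textstyle\sum_{z : X}\,(w = z) \times B(z) &\;\simeq\; B(w),
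    \label{elim-point}\\
  \textstyle\sum_{P : \Om}\,(P \liff Q) \times C(P) &\;\simeq\; C(Q).
    \label{elim-prop}
\end{align}
Indeed, \(\sum_{z}(w = z)\) is contractible by path induction. The type
\(\sum_{P}(P \liff Q)\) is contractible because \(P \liff Q\) is a proposition
that holds for \(P \equiv Q\) and, by propositional extensionality, implies
\(P = Q\).

\subsection{Size and Stable Propositions}
We now show that every function from \(\Om\) to a type of size \(\V\) singles
out a subtype of \(\Om\) of size~\(\V\).

\begin{definition}[\(\Delta\)-stable, \(\OmD\)]
  Let \(X\) be a type and \(\Delta : \Om \to X\) a function. A proposition
  \(P : \Om\) is \emph{\(\Delta\)-stable} if \(\Delta(P) = \Delta(\One)\)
  implies \(P\). This condition is a proposition, and \(\OmD\) denotes the
  subtype of \(\Om\) that it defines.
\end{definition}

\begin{lemma}\label{key}
  If \(X\) has size \(\V\), then \(\OmD\) has size \(\V\) for every function
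  \(\Delta : \Om \to X\).
\end{lemma}
\begin{proof}
  Composing \(\Delta\) with an equivalence does not affect
  \(\Delta\)-stability, so we may take \(X : \V\). Define \(t : X \to \Om\) by
  \(t(z) \defeq \|z = \Delta(\One)\|\). Every \(P\) implies \(t(\Delta(P))\),
  as a true proposition equals~\(\One\), and the reverse implication holds
  exactly when \(P\) is \(\Delta\)-stable. Hence
  \begin{align*}
    \OmD
    &\simeq \textstyle\sum_{P : \Om}\,\bigl(P \liff t(\Delta(P))\bigr) \\
    &\simeq \textstyle\sum_{P : \Om}\sum_{z : X}\,
       \bigl(\Delta(P) = z\bigr) \times \bigl(P \liff t(z)\bigr)
       && \text{by \eqref{elim-point}} \\
    &\simeq \textstyle\sum_{z : X}\,\bigl(\Delta(t(z)) = z\bigr)
       && \text{by \eqref{elim-prop}, after swapping the sums,}
  \end{align*}
  and the last type is in \(\V\).
\end{proof}

\section{Small Posets and Resizing}\label{sec:posets}
We recall the posets under consideration in Section~\ref{sec:defs} and prove
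the main theorem in Section~\ref{sec:main}. Sections~\ref{sec:decidable}
and~\ref{sec:unspecified} treat the results that accompany it in~\cite{dJE21}.
The main proof does not depend on them.

\subsection{Completeness, Nontriviality and Positivity}\label{sec:defs}
By a poset we understand a type with a proposition-valued partial order
\(\below\). The carrier and the order may lie in any universes.

\begin{definition}[\dc{} poset, \(\Delta_{x,y}\)]
  For elements \(x \below y\) of a poset \(X\) and \(P : \Om\), let
  \(\delta_{x,y,P} : \One + P \to X\) take the value \(x\) on \(\One\) and the
  value \(y\) on \(P\). We call \(X\) \emph{\dc{}} if all these families have
  suprema. Each pair \(x \below y\) then gives a function
  \[
    \Delta_{x,y} : \Om \to X, \qquad
    \Delta_{x,y}(P) \defeq \textstyle\bigvee \delta_{x,y,P}.
  \]
\end{definition}

\begin{definition}[Nontrivial, positive, small]
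  A \dc{} poset is
  \begin{enumerate}[(i)]
  \item \emph{nontrivial} if it comes with elements \(x \below y\) such that
    \(x \neq y\);
  \item \emph{positive} if it comes with elements \(x \below y\) such that
    \(x\) is \emph{strictly below} \(y\), meaning that
    \(\Delta_{x,z}(P) = z\) implies \(P\) whenever \(y \below z\) and
    \(P : \Om\);
  \item \emph{locally small} if each proposition \(x \below y\) has size
    \(\V\), and \emph{small} if in addition the carrier has size~\(\V\).
  \end{enumerate}
\end{definition}

\begin{examples}\label{examples}\hfill
  \begin{enumerate}[(i)]
  \item A poset is a \emph{\(\V\)-sup-lattice}, a \emph{\(\V\)-dcpo} or
    \emph{\(\V\)-bounded complete} if it has suprema of all, all directed or
    all bounded families indexed by types in \(\V\), respectively. Since
    \(\delta_{x,y,P}\) is directed and bounded by \(y\), each such poset is
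    \dc{}.
  \item Under implication, \(\Om\) is a locally small \(\V\)-sup-lattice with
    suprema \(\exists_i\,Q_i\). It is positive, with \(\Zero\) strictly below
    \(\One\): the only element above \(\One\) is \(\One\) itself, and
    \(\Delta_{\Zero,\One}(P) = P\).
  \item Under implication, \(\Omnn\) is a locally small \(\V\)-sup-lattice with
    suprema \(\lnot\lnot\exists_i\,Q_i\), because a \(\lnot\lnot\)-stable
    consequence of \(\exists_i\,Q_i\) also follows from its double negation.
    It is nontrivial, as witnessed by \(\Zero \below \One\).
  \end{enumerate}
\end{examples}

\begin{lemma}\label{values}
  Let \(x \below y\) in a \dc{} poset. Then
  \begin{enumerate}[(i)]
  \item \(\Delta_{x,y}(\Zero) = x\) and \(\Delta_{x,y}(\One) = y\);
  \item if \(x \neq y\), then \(\Delta_{x,y}(P) = y\) implies \(\lnot\lnot P\)
    for every \(P : \Om\).
  \end{enumerate}
\end{lemma}
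\begin{proof}
  (i) The two families have greatest members \(x\) and \(y\), respectively.
  (ii) If \(\lnot P\), then \(P = \Zero\), so that
  \(\Delta_{x,y}(P) = x \neq y\).
\end{proof}

\subsection{The Main Theorem}\label{sec:main}

\begin{theorem}[de Jong and Escard\'o~\cite{dJE21}]\label{main}\hfill
  \begin{enumerate}[(i)]
  \item \(\Omega_{\lnot\lnot}\)-Resizing\(_\V\) holds if and only if there is a
    nontrivial small \dc{} poset.
  \item \(\Omega\)-Resizing\(_\V\) holds if and only if there is a positive
    small \dc{} poset.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The two resizing principles make the posets \(\Omnn\) and \(\Om\) of
  Examples~\ref{examples} small, respectively. For the other direction, let
  \(x \below y\) be the given elements of a small \dc{} poset and put
  \(\Delta \defeq \Delta_{x,y}\). Then \(\Delta(\One) = y\), and \(\OmD\) has
  size \(\V\) by Lemma~\ref{key}.

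  (i) If \(x \neq y\), then every \(\lnot\lnot\)-stable proposition is
  \(\Delta\)-stable by Lemma~\ref{values}(ii). So
  \[
    \Omnn \simeq \textstyle\sum_{P : \OmD}\,(\lnot\lnot P \to P).
  \]
  The summands are in \(\V\), so reindexing by the copy of \(\OmD\) in \(\V\)
  gives a type in \(\V\).

  (ii) If \(x\) is strictly below \(y\), then the case \(z \defeq y\) of the
  definition says that every proposition is \(\Delta\)-stable. So
  \(\Om \simeq \OmD\).
\end{proof}

Since \(\Omnn\) and \(\Om\) are \(\V\)-sup-lattices,
Examples~\ref{examples}(i) gives the following.

\begin{corollary}
  Theorem~\ref{main} also holds for \(\V\)-sup-lattices, for \(\V\)-dcpos and
  for \(\V\)-bounded complete posets in place of \dc{} posets.
\end{corollary}

\begin{remark}[What the proof uses]\label{uses}
  We derived resizing without using local smallness. In fact, the argument for
  (i) applies to any type \(X\) of size \(\V\), whether or not it is a set,
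  and any \(\Delta : \Om \to X\) with \(\Delta(\Zero) \neq \Delta(\One)\).

  For instance, suppose that such a type has points \(x \neq y\) and is
  \emph{\(\V\)-flabby}: for each \(Q : \Om\) and \(\varphi : Q \to X\) we are
  given a point equal to \(\varphi(q)\) for all \(q : Q\). Let \(\Delta(P)\) be
  this point for the map \(P + \lnot P \to X\) with value \(y\) on \(P\) and
  \(x\) on \(\lnot P\). Then \(\Delta(\Zero) = x\) and \(\Delta(\One) = y\), so
  \(\Omega_{\lnot\lnot}\)-Resizing\(_\V\) follows. As algebraically injective
  types are flabby, this gives the obstruction to small injective types found
  in~\cite{dJE26} without Shulman's construction.
\end{remark}

\subsection{Decidable Equality}\label{sec:decidable}
The retractions of~\cite{dJE21} are also used there to derive excluded middle
in \(\V\) (\(P + \lnot P\) for all \(P : \Om\)) and its weak form
(\(\lnot P + \lnot\lnot P\) for all \(P : \Om\)). They can be avoided here too,
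by arguing as~\cite{dJE21} does for the two-element poset.

\begin{theorem}[cf.~\cite{dJE21}]\label{decidable}
  The following hold both with and without the requirement that the posets be
  locally small.
  \begin{enumerate}[(i)]
  \item Weak excluded middle holds in \(\V\) if and only if there is a
    nontrivial \dc{} poset with decidable equality.
  \item Excluded middle holds in \(\V\) if and only if there is a positive
    \dc{} poset with decidable equality, if and only if there is one with
    \(\lnot\lnot\)-stable equality.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) Given such a poset and \(P : \Om\), decide whether
  \(\Delta_{x,y}(P) = y\). By Lemma~\ref{values}, we get \(\lnot\lnot P\) if so
  and \(\lnot P\) if not. Conversely, weak excluded middle makes each element
  of \(\Omnn\) equal to \(\Zero\) or to \(\One\), so \(\Omnn\) has decidable
  equality.

  (ii) Excluded middle likewise gives \(\Om\) decidable equality, and decidable
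  equality is \(\lnot\lnot\)-stable. Finally, in a positive poset we have
  \(P \liff (\Delta_{x,y}(P) = y)\) for all \(P : \Om\). So if equality is
  \(\lnot\lnot\)-stable, then so is every proposition in \(\V\). Applying this
  to \(P + \lnot P\) yields excluded middle.
\end{proof}

\subsection{Unspecified Witnesses Without Univalence}\label{sec:unspecified}
Following~\cite{dJE21}, we say that a \dc{} poset is nontrivial or positive
\emph{in an unspecified way} if the required pair \(x \below y\) exists in the
sense of \(\exists\). Having size \(\V\) need not be a proposition in the
absence of univalence, so we cannot simply pick such a pair. We use all
comparable pairs at once instead.

\begin{theorem}\label{unspecified}
  Theorem~\ref{main} remains true for posets that are nontrivial, respectively
  positive, in an unspecified way.
\end{theorem}
\begin{proof}
  A specified pair gives an unspecified one, so only the derivation of resizing
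  needs proof. Let \(X\) be a small \dc{} poset. Passing to an isomorphic
  poset, we may assume that its carrier and order lie in \(\V\). Put
  \(I \defeq \sum_{x,y : X}(x \below y)\). With the pointwise order,
  \(I \to X\) is a small \dc{} poset whose \(\delta\)-suprema are computed
  pointwise. The two projections \(u,v : I \to X\) satisfy \(u \below v\). By
  Theorem~\ref{main}, it suffices to show that this specified pair makes
  \(I \to X\) nontrivial, respectively positive. In each case the goal below is
  a proposition, so we may use a witness \(i : I\) of the hypothesis on \(X\).

  In the nontrivial case, \(u(i) \neq v(i)\) gives \(u \neq v\). In the
  positive case, suppose that \(v \below w\) and \(\Delta_{u,w}(P) = w\). Then
  \(v(i) \below w(i)\) and \(\Delta_{u(i),w(i)}(P) = w(i)\). As \(u(i)\) is
  strictly below \(v(i)\), we conclude \(P\).
\end{proof}

\section{Conclusion}\label{sec:conclusion}
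Firstly, we have derived both halves of de Jong and Escard\'o's theorem from a
single fact: the propositions that are stable for a function into a small type
form a small type. Its proof consists of evaluating a double sum in two ways,
and the order is needed only to supply the function. Secondly, we have seen
that local smallness can be dropped from the hypotheses of
Theorems~\ref{main} and~\ref{decidable}, and that unspecified witnesses can be
handled without univalence.

The proofs have not been machine-checked. Formalizing them could be useful for
the Agda development accompanying~\cite{dJE26}, which, as reported there, takes
Shulman's construction as a hypothesis in order to rule out small injective
types.

\end{document}
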